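\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DE}{\mathcal{D}(\mathcal{E})}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Full range and best constants]{Square functions of pure-jump Dirichlet forms: the full range and best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
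We find the exact ranges of $p\in(1,\infty)$ in which the Littlewood--Paley estimates hold for the four square functions of a general pure-jump Dirichlet form studied by Gutowski. His conjecture on the function $\widetilde H$ turns out to be false. We repair it by interchanging an expectation and a square root. The resulting square function satisfies two-sided estimates for all $1<p<\infty$, without conservativeness. For the function $H$ we obtain the best constants, except in the lower estimate for $2<p<3$. They coincide with the constants of Davis for Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\E,\DE)$ be a regular pure-jump Dirichlet form on $L^2(E,m)$, with jumping kernel $J(x,dy)$, semigroup $(P_t)$ and Hunt process $X$. With $\chi(a,b)=\ind_{\{|a|>|b|\}}+\frac12\ind_{\{|a|=|b|\}}$, put
\begin{align*}
\Gamma[u](x)&:=\frac12\int_E(u(y)-u(x))^2\,J(x,dy),\\
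\Gt[u](x)&:=\int_E(u(y)-u(x))^2\chi(u(x),u(y))\,J(x,dy).
\end{align*}
For a real function $f\in L^p(m)$ we write $u_t:=P_tf$ and consider the \emph{square functions}
\begin{align*}
G&:=\Big(\int_0^\infty\Gamma[u_t]\,dt\Big)^{1/2},&
\widetilde G&:=\Big(\int_0^\infty\Gt[u_t]\,dt\Big)^{1/2},\\
H&:=\Big(\int_0^\infty P_t\Gamma[u_t]\,dt\Big)^{1/2},&
\widetilde H&:=\Big(\int_0^\infty P_t\Gt[u_t]\,dt\Big)^{1/2}.
\end{align*}
A square function satisfies the \emph{upper estimate} if its $L^p$-norm is at most $C_p\norm f_p$, and the \emph{lower estimate} if its norm is at least $c_p\norm f_p$. The constants may depend only on $p$. We denote by $P_\infty$ the projection onto invariant functions. The semigroup is \emph{strongly stable} if $P_\infty=0$, and \emph{conservative} if $P_t1=1$ a.e.

Ba\~nuelos, Bogdan, and Luks \cite{bbl} proved both estimates for $\widetilde G$ and all $1<p<\infty$ when $X$ is a L\'evy process satisfying the Hartman--Wintner condition. More general forms were considered by Li and Wang \cite{lw}, and the present setting is that of Gutowski \cite{gut}. Assuming strong stability or conservativeness as needed, he showed the following.
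\begin{itemize}
\item For $\widetilde G$, the lower estimate holds if $p\ge2$, and the upper one if and only if $p\le2$.
\item For $H$, the upper estimate holds if and only if $p\ge2$. The lower one holds if $p\ge3$, and also if $p\le2$ and $f\in L^2(m)$.
\item For $\widetilde H$, the upper estimate holds if $p\ge2$, and the lower one if $p\ge3$.
\end{itemize}
He asked about the remaining exponents. In \cite[Subsection~4.4]{gut} he conjectured that $\widetilde H$, unlike $\widetilde G$ and $H$, is bounded in the whole range. We answer these questions, and for $H$ we also identify the constants.

The constants are zeros of the following solutions of the Hermite equation $y''-sy'+py=0$:
\[
M_p(s):={}_1F_1\big(-\tfrac p2;\tfrac12;\tfrac{s^2}2\big),\quad
N_p(s):=-s\,{}_1F_1\big(\tfrac{1-p}2;\tfrac32;\tfrac{s^2}2\big),\quad
W_p(s):=e^{s^2/4}D_p(s).
\]
Here $D_p$ is the parabolic cylinder function. Let $\nu_p$ and $\rho_p$ be the smallest positive zeros of $M_p$ and $N_p$, and let $\mu_p$ be the largest zero of $W_p$. For instance, $\nu_2=1$ and $\rho_3=\mu_3=\sqrt3$.

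\begin{thm}\label{thm:H}
Let $1\le p<\infty$ and $f\in L^p(m)$.
\begin{enumerate}
\item[(a)] If $p\ge2$, then $\nu_p\norm{\sqrt2H}_p\le\norm{f-P_\infty f}_p$.
\item[(b)] If $1\le p\le2$ and $(P_t)$ is conservative, then $\norm{f-P_\infty f}_p\le\nu_p\norm{\sqrt2H}_p$.
\item[(c)] If $p\ge3$, then $\norm{f-P_\infty f}_p\le\mu_p\norm{\sqrt2H}_p$.
\item[(d)] If $2<p<3$, then $\norm{f-P_\infty f}_p\le\rho_p\norm{\sqrt2H}_p$, and $\rho_p\le\sqrt{6/(p-1)}$.
\end{enumerate}
The constants in \textup{(a)}, \textup{(b)} and \textup{(c)} are best possible, even among conservative and strongly stable semigroups. In the same class, the constant in \textup{(d)} cannot be smaller than $\sqrt3$.
\end{thm}

In particular, the best constant in the lower estimate is discontinuous at $p=2$. We do not determine its exact value for $2<p<3$.

The conjecture on $\widetilde H$ fails for every $p<2$, already for a random walk on $\Z$; see Example~\ref{ex:walk}. Observe, however, that $\widetilde H(x)^2=\Ev_x\int_0^\infty\Gt[u_t](X_t)\,dt$. Taking the square root before the expectation, we get a fifth square function,
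\begin{equation}\label{eq:K}
K(x):=\Ev_x\Big(\int_0^\infty\Gt[u_t](X_t)\,dt\Big)^{1/2},\qquad K\le\widetilde H\le\sqrt2H.
\end{equation}
It has the property that was expected of $\widetilde H$.

\begin{thm}\label{thm:K}
For every $1<p<\infty$ there is a constant $C_p$ such that, for all $f\in L^p(m)$,
\[
\norm K_p\le C_p\norm f_p\qquad\text{and}\qquad\norm f_p\le C_p\big(\norm K_p+\norm{P_\infty f}_p\big).
\]
\end{thm}

Together with \cite{gut} and two counterexamples, these results complete the classification.

\begin{thm}\label{thm:table}
The table lists exactly those $p\in(1,\infty)$ for which the estimate holds for all forms as above and all $f\in L^p(m)$ with $P_\infty f=0$.
\[
\begin{array}{c|cccc}
 & G&\widetilde G&H&\widetilde H\\ \hline
\text{lower estimate}&p\ge2&p\ge2&\text{all }p&\text{all }p\\
\text{upper estimate}&p=2&p\le2&p\ge2&p\ge2
\end{array}
\]
\end{thm}

The new entries are the lower estimates for $H$ when $2<p<3$ and for $\widetilde H$ when $p<3$, the failure of the upper estimate for $\widetilde H$ when $p<2$, and the failure of the lower estimates for $G$ and $\widetilde G$ when $p<2$. Moreover, no entry requires conservativeness or $f\in L^2(m)$.

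The numbers $\nu_p$ and $\mu_p$ are the best constants in the inequalities of Davis \cite{davis} for stopped Brownian motion. Wang \cite{wang} extended these inequalities to conditionally symmetric martingales in the ranges (a)--(c). For diffusions, the analogues of (a) and (b) follow from \cite{davis} and Jensen's inequality. For martingales with jumps, the predictable bracket used in \cite{gut} has different best constants \cite{wang2}. Our main observation is that, by symmetry of the process, $2H^2$ can also be recovered from one third of the square bracket plus two thirds of the predictable bracket. For this mixture the Brownian Bellman functions still work. The weights $\frac13$ and $\frac23$ come from an exponential inequality of Delyon \cite{delyon}, which Lemma~\ref{lem:step} extends to general Bellman functions. The role of convexity in the time variable is known from the case of symmetric increments; see Ivanisvili, Nazarov, and Volberg \cite{inv}. For optimality we use Neveu's semigroup built from a filtration, as did Xu and Zhang \cite{xz}.

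Square functions defined through the carr\'e du champ operator go back to Meyer \cite{meyer}, and the semigroup theory to Stein \cite{stein}. The endpoint $p=1$, without best constants, is studied by Mei \cite{mei}. For the square function of the time derivative, optimal orders of the upper constants were recently found by Lai, Li, and Li \cite{lll}.

Section~\ref{sec:prelim} collects the preliminaries, including a pointwise Hardy--Stein inequality. In Section~\ref{sec:bellman} we transfer Bellman functions to the semigroup. Section~\ref{sec:square} treats the square functions one by one and contains the examples.

\section{Preliminaries}\label{sec:prelim}

As in \cite{fot,gut}, $E$ is a locally compact separable metric space and $m$ is a Radon measure of full support. The form is
\[
\E(u,w)=\frac12\iint(u(y)-u(x))(w(y)-w(x))\,J(dx,dy),
\]
where the measure $J(dx,dy)=J(x,dy)\,m(dx)$ is symmetric. We write $\E[u]=\E(u,u)$, $\langle u,w\rangle=\int uw\,dm$, $L^p=L^p(m)$ and $\Prb_m=\int\Prb_x\,m(dx)$, and $A$ stands for the generator. Functions vanish at the cemetery $\Delta$, and $0\cdot\infty=0$. The constants in $\lesssim$ and $\asymp$ depend only on the exponents.

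If $m(N)=0$, then $J(N\times E)=J(E\times N)=0$. Hence $\Gamma[u]$ and $\Gt[u]$ depend only on the a.e.\ class of $u$. We have $\norm{\Gamma[u]}_1=\E[u]$, and $\Gamma\colon\DE\to L^1$ is continuous with respect to $\E[\cdot]^{1/2}$.

We approximate $f\in L^p$ by the truncations $f_j:=f\ind_{\{1/j\le|f|\le j\}}\in L^1\cap L^\infty$. They converge to $f$ in $L^p$, and $P_tf_j\to P_tf$ a.e.\ for every $t$, by dominated convergence.

The orthogonal projection $P_\infty$ onto $\ker A$ extends to a contraction on $L^p$ for $1\le p<\infty$. If $p>1$, then $P_tf\to P_\infty f$ in $L^p$, by the spectral theorem and interpolation. We have $\Gamma[P_\infty f]=0$, first for $f\in L^2$ and then by approximation. Therefore $f$ and $f-P_\infty f$ have the same function $H$.

\subsection{Hardy--Stein identity}

For $\phi\in C^1(\R)$ let $F_\phi(a,b):=\phi(b)-\phi(a)-\phi'(a)(b-a)$. We write $F_p$ when $\phi(a)=|a|^p$. It is known that, for $p>1$,
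\begin{equation}\label{eq:Fp}
F_p(a,b)\asymp(b-a)^2(|a|\vee|b|)^{p-2};
\end{equation}
see \cite[Subsection~2.2]{gut}. The Hardy--Stein identity \cite[Corollary~1.2]{gk} states that, for $1<p<\infty$ and $f\in L^p$,
\[
\norm f_p^p-\norm{P_\infty f}_p^p=\int_0^\infty\!\!\iint F_p(u_t(x),u_t(y))\,J(dx,dy)\,dt.
\]
By \eqref{eq:Fp} and the symmetry of $J$, it gives
\begin{equation}\label{eq:HS}
\norm f_p^p-\norm{P_\infty f}_p^p\asymp\int_0^\infty\!\!\int_E\Gt[u_t]\,|u_t|^{p-2}\,dm\,dt.
\end{equation}
We also need a pointwise version. Its first part is Meyer's classical formula.

\begin{lem}\label{lem:local}
If $f\in L^2$, then
\begin{equation}\label{eq:var}
P_t(f^2)-u_t^2=2\int_0^tP_{t-s}\Gamma[u_s]\,ds.
\end{equation}
If $1<\gamma\le p<\infty$ and $f\in L^p$, then
\begin{equation}\label{eq:local}
\int_0^tP_{t-s}\big(\Gt[u_s]\,|u_s|^{\gamma-2}\big)\,ds\lesssim P_t(|f|^\gamma)\quad\text{a.e.}
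\end{equation}
\end{lem}

\begin{proof}
Let $f,w\in L^1\cap L^\infty$ and $w_s=P_sw$. Let $\phi\in C^2(\R)$ be convex, with $\phi(0)=\phi'(0)=0$. For $0<s<t$, the functions $\phi(u_s)$ and $\phi'(u_s)w_{t-s}$ belong to $\DE$, and
\begin{align*}
-\frac d{ds}\langle\phi(u_s),w_{t-s}\rangle
&=\E(u_s,\phi'(u_s)w_{t-s})-\E(\phi(u_s),w_{t-s})\\
&=\iint w_{t-s}(x)F_\phi(u_s(x),u_s(y))\,J(dx,dy).
\end{align*}
Integrating in $s$ and using that $w$ is arbitrary, we obtain
\[
P_t\phi(f)-\phi(u_t)=\int_0^tP_{t-s}\Big(\int_EF_\phi(u_s(\cdot),u_s(y))\,J(\cdot,dy)\Big)ds.
\]
For $\phi(a)=a^2$ this is \eqref{eq:var}, and both sides are continuous from $L^2$ to $L^1$.

Next, take $\phi(a)=(a^2+\eps)^{\gamma/2}-\eps^{\gamma/2}$ and let $\eps\to0$. By Fatou's lemma, the right-hand side with $F_\gamma$ in place of $F_\phi$ is at most $P_t(|f|^\gamma)$. This extends to $f\in L^p$ by truncation and Fatou's lemma, because $F_\gamma$ is continuous. Finally, $F_\gamma(a,b)\gtrsim(b-a)^2|a|^{\gamma-2}\chi(a,b)$ by \eqref{eq:Fp}.
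\end{proof}

\subsection{Maximal inequality along trajectories}

The next lemma is Doob's inequality for the reverse martingale $u_t(X_t)$. We include the proof because the lifetime may be finite.

\begin{lem}\label{lem:doob}
Let $1<p<\infty$ and $f\in L^p$. There is a random variable $U^*$ with $\Ev_m(U^*)^p\lesssim\norm f_p^p$ such that, $\Prb_m$-a.e., $|u_t(X_t)|\le U^*$ for almost every $t$.
\end{lem}

\begin{proof}
Fix $t_1<\dots<t_n$ and $\lambda>0$. Let $\Omega_k$ be the event that $k$ is the last index with $|u_{t_k}(X_{t_k})|>\lambda$. By the Markov property, $\Prb_x(\Omega_k)=P_{t_k}\psi(x)$ for some $\psi\ge0$ vanishing outside $\{|u_{t_k}|>\lambda\}$. Thus
\[
\lambda\Prb_m(\Omega_k)\le\lambda\int\psi\,dm\le\langle\psi,P_{t_k}|f|\rangle=\Ev_m\big[|f(X_0)|\ind_{\Omega_k}\big].
\]
Summing over $k$ and integrating in $\lambda$ as usual, we bound the $L^p(\Prb_m)$-norm of $\max_k|u_{t_k}(X_{t_k})|$ by $\frac p{p-1}\norm f_p$. Let $U^*$ be the essential supremum of the family $\{|u_t(X_t)|:t\ge0\}$. Since $\Prb_m$ is $\sigma$-finite, $U^*$ is the supremum of a countable subfamily, so it obeys the same bound. The last assertion follows from Fubini's theorem.
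\end{proof}

\section{Bellman functions and the semigroup}\label{sec:bellman}

We call a continuous function $B\colon\R\times[0,\infty)\to\R$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(B1)] $B(a,v)$ is convex in $v$.
\item[(B2)] $B_{aa}+2B_v\le0$ on $\R\times(0,\infty)$ in the sense of distributions.
\item[(B3)] For every $n$ there is $C$ such that $B(a,v)\ge-C(a^2+v)$ for $|a|\le n$, $v\ge0$, and $B(a,v)\le C(a^2+v)$ for $|a|,v\le n$.
\item[(B4)] Either $(P_t)$ is conservative, or $B(0,v)\ge0\ge B(a,a^2/3)$ for all $a$ and $v$.
\end{enumerate}

\subsection{A single step}

\begin{lem}\label{lem:step}
Let $B$ be continuous and satisfy \textup{(B1)} and \textup{(B2)}. If $\xi$ is a bounded random variable with mean zero, then
\[
\Ev B\big(a+\xi,\;v+\tfrac13\xi^2+\tfrac23\Ev\xi^2\big)\le B(a,v),\qquad a\in\R,\ v\ge0.
\]
\end{lem}

\begin{proof}
Averages of the translates $B(\cdot+\alpha,\cdot+\beta)$ with $\beta>0$ satisfy (B1) and (B2). So we may mollify and assume that $B$ is smooth. Put $w=v+\frac23\Ev\xi^2$. For a fixed value of $\xi$ and for $s$ between $0$ and $\xi$, let
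\[
\varphi(s):=\big(B+sB_a-\tfrac23s^2B_v\big)\big(a+\xi-s,\;w+\tfrac13(\xi^2-s^2)\big).
\]
On differentiating, the terms with $B_a$ and $B_{av}$ cancel, and
\[
\varphi'(s)=-s(B_{aa}+2B_v)+\tfrac49s^3B_{vv}.
\]
Hence $s\varphi'(s)\ge0$ and $\varphi(0)\le\varphi(\xi)$, that is,
\[
B\big(a+\xi,w+\tfrac13\xi^2\big)\le B(a,w)+\xi B_a(a,w)-\tfrac23\xi^2B_v(a,w).
\]
The expectation of the right-hand side is $B(a,w)+(v-w)B_v(a,w)$. By (B1), this is at most $B(a,v)$.
\end{proof}

Fix $h>0$ and write $Q=P_h$. For $g\in L^2$ define the non-negative functions
\[
\sigma[g]:=Q(g^2)-(Qg)^2,\qquad
\Lambda_h[g]:=\tfrac23Q\sigma[g]+\tfrac13\sigma[Qg]+\tfrac13(g-Q^2g)^2.
\]

\begin{lem}\label{lem:Q}
If $B$ is admissible, $g\in L^2\cap L^\infty$ and $0\le v\in L^1\cap L^\infty$, then
\begin{equation}\label{eq:Q}
\int_EB\big(g,\,Qv+\Lambda_h[g]\big)\,dm\le\int_EB(Qg,v)\,dm.
\end{equation}
If $g\in\DE$, then $\norm{\Lambda_h[g]}_1\le3h\E[g]$, and $h^{-1}\Lambda_h[g]\to2\Gamma[g]$ in $L^1$ as $h\to0$.
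\end{lem}

\begin{proof}
Put
\[
w(x,y):=v(y)+\tfrac23\sigma[g](y)+\tfrac13\big(g(x)-Qg(y)\big)^2,
\]
so that $w(x,\Delta)=g(x)^2/3$. Apply Lemma~\ref{lem:step} under $\Prb_y$ to $\xi=g(X_h)-Qg(y)$, whose variance is $\sigma[g](y)$. By (B4) we may drop the contribution of $\{X_h=\Delta\}$, and we get
\[
\int_EB(g(x),w(x,y))\,Q(y,dx)\le B(Qg(y),v(y)).
\]
Integrate with respect to $m(dy)$ and use the symmetry of $Q$. The integrals converge absolutely by (B3). Then add the term $\int(1-Q1)B(g,g^2/3)\,dm$, which is non-positive by (B4). The result is
\[
\int_E\Ev_xB\big(g(x),w(x,X_h)\big)\,m(dx)\le\int_EB(Qg,v)\,dm.
\]
Since $\Ev_x(g(x)-Qg(X_h))^2=(g-Q^2g)^2(x)+\sigma[Qg](x)$, we have $\Ev_xw(x,X_h)=Qv(x)+\Lambda_h[g](x)$. Now \eqref{eq:Q} follows from (B1) and Jensen's inequality.

Let $g\in\DE$. Then $\E[P_sg]\le\E[g]$, and $\Gamma[P_sg]\to\Gamma[g]$ in $L^1$ as $s\to0$. By \eqref{eq:var} and the strong continuity of $(P_t)$ on $L^1$, each of $h^{-1}Q\sigma[g]$ and $h^{-1}\sigma[Qg]$ has $L^1$-norm at most $2\E[g]$ and tends to $2\Gamma[g]$ in $L^1$. By the spectral theorem, $h^{-1}\norm{g-Q^2g}_2^2$ is at most $2\E[g]$ and tends to zero.
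\end{proof}

\subsection{Passage to continuous time}

Let $\tau_n(a):=(a\wedge n)\vee(-n)$. The truncation in the next statement is needed only for Theorem~\ref{thm:H}(b) with $f\notin L^2$.

\begin{prop}\label{prop:main}
Let $B$ be admissible, $1\le q\le2$, $f\in L^q$, $n,T>0$ and $g_t:=\tau_n(u_t)$. Suppose that either $|f|\le n$ and $L=0$, or $B(\cdot,v)$ is $L$-Lipschitz on $[-n,n]$ for every $v$. Then
\[
\int_EB\Big(g_0,\,2\int_0^TP_t\Gamma[g_t]\,dt\Big)dm\le\int_EB(g_T,0)\,dm+L\int_E(|f|-n)_+\,dm.
\]
\end{prop}

\begin{proof}
We have
\begin{equation}\label{eq:tau}
|\tau_n(a)-\tau_n(b)|^2\le(2n)^{2-q}|a-b|^q,
\end{equation}
so $t\mapsto g_t$ is continuous in $L^2$. Let $\Phi(a)=\int_0^a\tau_n(s)\,ds\le n^{2-q}|a|^q$. If $f\in L^1\cap L^\infty$, then
\[
-\frac d{dt}\int\Phi(u_t)\,dm=\E(u_t,g_t)\ge\E[g_t].
\]
Extended by $+\infty$ outside $\DE$, the form is lower semicontinuous on $L^2$. Hence truncation of $f$, \eqref{eq:tau} and Fatou's lemma give, for every $f\in L^q$,
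\begin{equation}\label{eq:energy}
\int_0^\infty\E[g_t]\,dt\le n^{2-q}\norm f_q^q.
\end{equation}

Let $h=T/N$, $0<\theta<1$ and $t_k=(k+\theta)h$. Define $v_N=0$ and $v_k=Qv_{k+1}+\Lambda_h[g_{t_k}]$ for $k<N$. If $|f|\le n$, then $Qg_{t_k}=g_{t_{k+1}}$. In either case, iteration of \eqref{eq:Q} yields
\begin{equation}\label{eq:iter}
\int_EB(g_{t_0},v_0)\,dm\le\int_EB(g_{t_N},0)\,dm+L\sum_{k<N}\norm{Qg_{t_k}-g_{t_{k+1}}}_1.
\end{equation}
Write $\tau_n(a)=a-\phi_+(a)+\phi_-(a)$, where $\phi_\pm(a)=(\pm a-n)_+$. By Jensen's inequality, $Q\phi_\pm(u_t)\ge\phi_\pm(u_{t+h})$. Therefore
\[
\norm{Qg_t-g_{t+h}}_1\le\int_E(|u_t|-n)_+\,dm-\int_E(|u_{t+h}|-n)_+\,dm,
\]
and the sum in \eqref{eq:iter} is at most $\int(|f|-n)_+\,dm$.

It remains to let $N\to\infty$. Put $\Psi(t)=2P_t\Gamma[g_t]$ and $\Psi_h(t)=h^{-1}P_{h\lfloor t/h\rfloor}\Lambda_h[g_t]$. Then $v_0=h\sum_{k<N}\Psi_h(t_k)$. By Lemma~\ref{lem:Q}, \eqref{eq:energy} and dominated convergence, $\int_0^T\norm{\Psi_h-\Psi}_1\,dt\to0$. The Riemann sums $h\sum_{k<N}\Psi(t_k)$ converge to $\int_0^T\Psi\,dt$ in mean with respect to $\theta$, as one sees by approximating $\Psi$ with continuous $L^1$-valued functions. Hence
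\[
\int_0^1\Big\lVert v_0-\int_0^T\Psi\,dt\Big\rVert_1\,d\theta\to0,
\]
and we can choose $\theta=\theta_N$ so that $v_0\to\int_0^T\Psi\,dt$ in $L^1$. Also $g_{t_0}\to g_0$ and $g_{t_N}\to g_T$ in $L^2$. Pass to a subsequence along which these limits hold a.e. By (B3), the first term on the right of \eqref{eq:iter} converges to $\int B(g_T,0)\,dm$. On the left, we apply Fatou's lemma to $B(g_{t_0},v_0)+C(g_{t_0}^2+v_0)\ge0$.
\end{proof}

\subsection{Special functions}

If $y$ solves the Hermite equation with parameter $p$, then $y'$ solves it with parameter $p-1$. Moreover, for $a\ne0$ and $v>0$, the function $U(a,v)=v^{p/2}y(|a|/\sqrt v)$ satisfies
\begin{equation}\label{eq:U}
U_{aa}+2U_v=0,\qquad U_{vv}=\tfrac14v^{p/2-2}y^{(4)}(|a|/\sqrt v).
\end{equation}
We use the standard formulas $M_p''=-pM_{p-2}$, $W_p'=pW_{p-1}$ and $W_p(s)\sim s^p$ as $s\to\infty$. By Sturm's comparison theorem, if $q<p$, then $M_q>0$ on $[0,\nu_p]$ and $W_q>0$ on $[\mu_p,\infty)$. Likewise, $\rho_p\ge\rho_3=\sqrt3$ for $2\le p\le3$.

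The first function is the one of Davis \cite{davis}. For $p\ge1$, let $\nu=\nu_p$ and $c_1=-M_p'(\nu)/(p\nu^{p-1})$, and define
\[
\ell_1(a,v):=c_1(\nu^pv^{p/2}-|a|^p),\qquad
U_1(a,v):=\begin{cases}v^{p/2}M_p(|a|/\sqrt v),&|a|<\nu\sqrt v,\\ \ell_1(a,v),&|a|\ge\nu\sqrt v.\end{cases}
\]

\begin{lem}\label{lem:U1}
If $p\ge2$, then $U_1$ is admissible and $U_1\ge\ell_1$. If $1\le p\le2$, then $-U_1$ satisfies \textup{(B1)} and \textup{(B2)}, and $U_1\le\ell_1$. In both cases $c_1>0$, and $U_1$ increases in $v$ and decreases in $|a|$. Moreover,
\begin{equation}\label{eq:Ua}
|\partial_aU_1(a,v)|\lesssim|a|(a^2+v)^{p/2-1}.
\end{equation}
\end{lem}

\begin{proof}
On $[0,\nu]$ we have $M_p''<0$, and $M_p^{(4)}=p(p-2)M_{p-4}$ has the sign of $p-2$. Since $M_p$ is even, the first fact and \eqref{eq:U} give $c_1>0$ and the monotonicity. The bound \eqref{eq:Ua} follows from $|M_p'(s)|\lesssim s$ on $[0,\nu]$. By the choice of $c_1$, the function $U_1$ is $C^1$ for $v>0$.

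Let $p\ge2$, so that $\nu\le1$. Both pieces of $U_1$ are convex in $v$, which proves (B1). For $|a|>\nu\sqrt v$,
\[
(\partial_a^2+2\partial_v)\ell_1=c_1p\big(\nu^pv^{p/2-1}-(p-1)|a|^{p-2}\big)\le c_1p|a|^{p-2}(\nu^2-p+1)\le0.
\]
With \eqref{eq:U}, this proves (B2). The function $-M_p'$ is concave on $[0,\nu]$ and vanishes at $0$, so
\[
-M_p'(s)\ge-M_p'(\nu)\,s/\nu\ge c_1ps^{p-1}.
\]
Integrating from $s$ to $\nu$ gives $U_1\ge\ell_1$. For $p\le2$ we have $\nu\ge1$, and all the inequalities in this paragraph are reversed.

For $p\ge2$, (B3) follows from homogeneity and $U_1\ge\ell_1$. Condition (B4) holds because $U_1(0,v)=v^{p/2}$ and $\nu<\sqrt3$.
\end{proof}

For the second function let $p>2$, and put
\[
(y,z,I):=\begin{cases}(W_p,\ \mu_p,\ [\mu_p,\infty)),&p\ge3,\\ (N_p,\ \rho_p,\ [0,\rho_p]),&2<p<3.\end{cases}
\]
With $c_2=y'(z)/(2z^{p-1})$, define
\[
\ell_2(a,v):=c_2|a|^{p-2}(a^2-z^2v),\qquad
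U_2(a,v):=\begin{cases}v^{p/2}y(|a|/\sqrt v),&|a|/\sqrt v\in I,\\ \ell_2(a,v),&\text{otherwise},\end{cases}
\]
and extend $U_2$ to $v=0$ by continuity.

\begin{lem}\label{lem:U2}
We have $c_2>0$, the function $U_2$ is admissible, and $U_2\ge\ell_2$. If $2<p<3$, then $\rho_p^2\le6/(p-1)$.
\end{lem}

\begin{proof}
We claim that $y'(z)>0$ and $y^{(4)}\ge0$ on $I$. For $p\ge3$ this follows from $W_p'=pW_{p-1}$ and $W_p^{(4)}=p(p-1)(p-2)(p-3)W_{p-4}$. For $2<p<3$ it follows from the expansion $N_p(s)=-s+\frac{p-1}6s^3+\cdots$, in which all further coefficients are non-negative. The expansion also gives the bound for $\rho_p$.

At the zero $z$, the Hermite equation and its derivatives give
\[
y''=zy',\qquad y'''=(z^2-p+1)y',\qquad y^{(4)}=z(z^2-2p+3)y'.
\]
Hence $z^2\ge2p-3$. In particular, $z\ge\sqrt3$ in both cases.

By the choice of $c_2$, the function $U_2$ is $C^1$ across $|a|=z\sqrt v$. For fixed $a\ne0$, the first piece is convex in $v$ by \eqref{eq:U}, and $\ell_2(a,\cdot)$ is its tangent line at $v=a^2/z^2$. This proves (B1) and $U_2\ge\ell_2$.

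If $|a|/\sqrt v\notin I$, then $(p-2)(p-3)(z^2v/a^2-1)\ge0$ in both cases. Thus, for $a\neq0$,
\begin{align*}
(\partial_a^2+2\partial_v)\ell_2&=c_2|a|^{p-2}\big(p(p-1)-2z^2-(p-2)(p-3)z^2v/a^2\big)\\
&\le2c_2|a|^{p-2}(2p-3-z^2)\le0.
\end{align*}
We have $U_2(0,v)=0$, and $U_2\le0$ for $|a|\le z\sqrt v$. So any jump of $\partial_aU_2$ at $a=0$ is negative, and (B2) follows. The same two facts and $z\ge\sqrt3$ give (B4). Finally, (B3) follows from homogeneity and $U_2\ge\ell_2$.
\end{proof}

\section{Square functions}\label{sec:square}

Several of our examples are finite chains. The next lemma turns them into examples that are both conservative and strongly stable.

\begin{lem}\label{lem:product}
Let $X$ be irreducible on a finite set $E$, and let $\int f\,dm=0$. Let $Y$ be an independent random walk on $\Z$ that jumps to each neighbor at rate $\delta$. As $\delta\to0$, the $L^p$-norms of the functions $G$ and $H$ of $f'=f\otimes\ind_{\{0\}}$ for the process $(X,Y)$ tend to $\norm G_p$ and $\norm H_p$, for every $1\le p<\infty$.
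\end{lem}

\begin{proof}
Let $(P_t')$ be the product semigroup. We have $|u_t|\le Ce^{-ct}$ for some $C,c>0$. For $Y_0=0$ we have $\Ev e^{\pm Y_t}\le e^{2\delta t}$ and $\Ev e^{\pm2Y_t}\le e^{6\delta t}$. Hence $|P_t'f'(x,k)|\le Ce^{-ct+2\delta t-|k|}$. For small $\delta$, both $\Gamma[P_t'f']$ and $P_t'\Gamma[P_t'f']$ are therefore bounded by $C'e^{-ct-2|k|}$. They converge pointwise to $\Gamma[u_t]\otimes\ind_{\{0\}}$ and $P_t\Gamma[u_t]\otimes\ind_{\{0\}}$, and dominated convergence applies.
\end{proof}

The product process is conservative. It is strongly stable because it is irreducible and its reference measure is infinite.

\subsection{Square functions $G$ and $\widetilde G$}

We show that the lower estimates fail for every $1<p<2$. As in Kwa\'snicki's example \cite[Example~4.5]{gut}, we use an eigenfunction that changes sign across a bottleneck.

\begin{ex}\label{ex:four}
Let $0<\eps<1$ and $E=\{-2,-1,1,2\}$, with $m(\pm2)=1$ and $m(\pm1)=\eps$. Let the symmetric measure $J$ give mass $1/\eps$ to $(1,2)$ and to $(-1,-2)$, and mass $\frac1{2(1-\eps)}+\frac\eps2$ to $(-1,1)$. There are no other jumps. Put $f(\pm2)=\pm1$ and $f(\pm1)=\pm(1-\eps)$. Then $Af=-f$, so $P_\infty f=0$ and $G^2=\frac12\Gamma[f]$. We find
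\[
G(\pm2)^2=\frac\eps4,\qquad G(\pm1)^2\sim\frac1{2\eps}\quad\text{as }\eps\to0.
\]
For $p<2$ this gives $\norm G_p^p=O(\eps^{p/2}+\eps^{1-p/2})\to0$, while $\norm f_p^p\ge2$. Since $\widetilde G\le\sqrt2G$, neither function satisfies the lower estimate. By Lemma~\ref{lem:product}, conservativeness and strong stability do not help.
\end{ex}

\subsection{Square function $H$}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:H}]
We write $H[f]$ when the function needs to be specified, and we put $H_T^2=\int_0^TP_t\Gamma[u_t]\,dt$.

\emph{Part} (a). Let $f\in L^1\cap L^\infty$. Apply Proposition~\ref{prop:main} with $B=U_1$ and $n\ge\norm f_\infty$. Since $U_1(a,0)\le0$, we get $\int\ell_1(f,2H_T^2)\,dm\le0$. Letting $T\to\infty$ gives $\nu_p\norm{\sqrt2H}_p\le\norm f_p$. For $f\in L^p$, Fatou's lemma shows that $H[f]\le\liminf_jH[f_j]$ a.e., so the inequality persists. It remains to replace $f$ by $f-P_\infty f$.

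\emph{Parts} (c) \emph{and} (d). Let $f\in L^1\cap L^\infty$ and $P_\infty f=0$. Proposition~\ref{prop:main} with $B=U_2$ gives
\[
\int_E\ell_2(f,2H_T^2)\,dm\le U_2(1,0)\norm{u_T}_p^p\to0\quad\text{as }T\to\infty.
\]
Hence
\[
\norm f_p^p\le2z^2\int_E|f|^{p-2}H^2\,dm\le z^2\norm f_p^{p-2}\norm{\sqrt2H}_p^2.
\]
Since $|H[f]-H[g]|\le H[f-g]$, part (a) shows that $H$ is continuous on $L^p$. For general $f\in L^p$, we apply the estimate to $f_j-P_\infty f_j$ and let $j\to\infty$.

\emph{Part} (b). We may assume that $P_\infty f=0$ and $H\in L^p$. For $\eps>0$ let
\[
B_\eps(a,v):=\eps^{p/2}-U_1(a,v+\eps).
\]
By \eqref{eq:Ua} and $U_1(0,v)=v^{p/2}$, we have $|B_\eps(a,v)|\le C_\eps(a^2+v)$. As $(P_t)$ is conservative, $B_\eps$ is admissible. It decreases in $v$, and $B_\eps(a,v)\ge B_\eps(0,v)\ge-v^{p/2}$. By \eqref{eq:Ua}, it is $Cn^{p-1}$-Lipschitz in $a\in[-n,n]$, where $C$ depends only on $p$. Since $\Gamma[\tau_n(u_t)]\le\Gamma[u_t]$, Proposition~\ref{prop:main} with $q=p$ yields
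\[
\int_EB_\eps(\tau_n(f),2H^2)\,dm\le C_\eps\norm{\tau_n(u_T)}_2^2+C\int_{\{|f|>n\}}|f|^p\,dm.
\]
The functions $f_j-P_\infty f_j$ tend to $f$ in $L^p$, and $P_T(f_j-P_\infty f_j)\to0$ in $L^2$ as $T\to\infty$. By \eqref{eq:tau}, it follows that $\norm{\tau_n(u_T)}_2\to0$. Now let $T\to\infty$, and then $\eps\to0$ and $n\to\infty$. The integrand on the left is bounded below by $-(2H^2)^{p/2}\in L^1$. Fatou's lemma therefore gives
\[
0\ge-\int_EU_1(f,2H^2)\,dm\ge c_1\big(\norm f_p^p-\nu_p^p\norm{\sqrt2H}_p^p\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the optimality in Theorem~\ref{thm:H}]
By Lemma~\ref{lem:product}, it is enough to use finite irreducible chains and functions of mean zero.

Let $E=\{-1,1\}^n$ with the uniform probability measure, and let $\Ev_k$ be the conditional expectation given the first $k$ coordinates. For $f$ of mean zero put $d_k=\Ev_kf-\Ev_{k-1}f$ and $S=(\sum_kd_k^2)^{1/2}$. Wang \cite{wang} proved that, in the ranges of (a), (b) and (c) respectively, the constants in
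\[
\nu_p\norm S_p\le\norm f_p,\qquad\norm f_p\le\nu_p\norm S_p,\qquad\norm f_p\le\mu_p\norm S_p
\]
are best possible for Haar expansions. Equivalently, they are best possible over all $n$ and $f$ as above, since a constant term can be removed by multiplying by an independent sign. So it suffices to approximate $S$ by $\sqrt2H$.

Let $\lambda_0=0$ and $\lambda_k=\beta^k$ for $k\ge1$, where $\beta>1$. Put
\[
A=\sum_{k=0}^{n-1}(\lambda_{k+1}-\lambda_k)(\Ev_k-\mathrm{Id}).
\]
This operator generates a symmetric irreducible chain, and it acts as $-\lambda_k$ on the range of $\Ev_k-\Ev_{k-1}$. If $k<l$, then $d_kd_l$ lies in the range of $\Ev_l-\Ev_{l-1}$. From $u_t=\sum_ke^{-\lambda_kt}d_k$ and $2\Gamma[u]=A(u^2)-2uAu$, we compute
\[
2H^2=\sum_k(2\lambda_k-A)^{-1}(2\lambda_k+A)\,d_k^2+2\sum_{k<l}\frac{\lambda_k}{\lambda_k+2\lambda_l}\,d_kd_l.
\]
The function $d_k^2$ depends only on the first $k-1$ coordinates, so it involves only the eigenvalues $-\lambda_j$ with $j<k$. Hence $2H^2\to S^2$ as $\beta\to\infty$.

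For (d), take $E=\{0,1\}$ with $m(1)=\eps$, $m(0)=1-\eps$ and $J(x,dy)=m(dy)$ off the diagonal. Let $f=\ind_{\{1\}}-\eps$. Then $u_t=e^{-t}f$ and $2\Gamma[f]=f^2+\eps(1-\eps)$, whence
\[
2H^2=\tfrac13f^2+\tfrac23\eps(1-\eps).
\]
If $p>2$, then $\norm f_p/\norm{\sqrt2H}_p\to\sqrt3$ as $\eps\to0$.
\end{proof}

\subsection{Square function $K$}

Let
\[
V_t:=\int_0^\infty\Gt[u_{t+s}](X_s)\,ds,
\]
so that $K(x)=\Ev_xV_0^{1/2}$. For the upper estimate with $p<2$, we run Stein's maximal function argument on the space of trajectories. For the lower estimate, we differentiate a power of the tail of $V_0$, as in the usual proof of Fefferman's inequality for martingales.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
\emph{Upper estimate.} For $p\ge2$ it follows from \eqref{eq:K} and Theorem~\ref{thm:H}(a). Let $1<p<2$ and
\[
D:=\int_0^\infty\big(\Gt[u_t]\,|u_t|^{p-2}\big)(X_t)\,dt.
\]
Then $V_0\le(U^*)^{2-p}D$, and $\Ev_mD\lesssim\norm f_p^p$ by \eqref{eq:HS}. By the inequalities of Jensen and H\"older and by Lemma~\ref{lem:doob},
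\[
\norm K_p^p\le\Ev_mV_0^{p/2}\le\big(\Ev_m(U^*)^p\big)^{1-p/2}(\Ev_mD)^{p/2}\lesssim\norm f_p^p.
\]

\emph{Lower estimate.} Put $r=\min\{1,(p-1)/2\}$ and $\gamma=p-r>1$. Define
\[
R_t(x):=\big(\Ev_xV_t^{r/2}\big)^{1/r},\qquad\eta_t(x):=\tfrac r2\,\Gt[u_t](x)\,\Ev_xV_t^{r/2-1}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
R_0\le K,\qquad\eta_t\ge\tfrac r2\,\Gt[u_t]\,R_t^{r-2}.
\end{equation}
The upper estimate, applied to $u_t$, shows that $V_t<\infty$ $\Prb_m$-a.e. With $\theta_s$ denoting the shift, the function $s\mapsto V_{t+s}\circ\theta_s$ is the tail of the integral defining $V_t$. The chain rule gives
\[
V_t^{r/2}=\frac r2\int_0^\infty\Gt[u_{t+s}](X_s)\,(V_{t+s}\circ\theta_s)^{r/2-1}\,ds.
\]
Hence, by the Markov property,
\begin{equation}\label{eq:pot}
R_t^r=\int_t^\infty P_{s-t}\eta_s\,ds\quad\text{a.e.}
\end{equation}
In particular, the symmetry of $P_s$ and H\"older's inequality give
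\[
\mathcal I:=\int_0^\infty\langle P_s(|f|^\gamma),\eta_s\rangle\,ds=\langle|f|^\gamma,R_0^r\rangle\le\norm f_p^{p-r}\norm K_p^r.
\]

We bound two integrals by $\mathcal I$. First, by \eqref{eq:jensen} and $|u_t|^\gamma\le P_t(|f|^\gamma)$,
\[
\int_0^\infty\!\!\int_E\Gt[u_t]\,|u_t|^\gamma R_t^{r-2}\,dm\,dt\le\frac2r\,\mathcal I.
\]
Second, by \eqref{eq:pot}, Tonelli's theorem and \eqref{eq:local},
\[
\int_0^\infty\!\!\int_E\Gt[u_t]\,|u_t|^{\gamma-2}R_t^r\,dm\,dt
=\int_0^\infty\Big\langle\int_0^sP_{s-t}\big(\Gt[u_t]\,|u_t|^{\gamma-2}\big)dt,\ \eta_s\Big\rangle ds\lesssim\mathcal I.
\]
Considering the cases $|u_t|>R_t$ and $0<|u_t|\le R_t$, we see that
\[
|u_t|^{p-2}\le|u_t|^\gamma R_t^{r-2}+|u_t|^{\gamma-2}R_t^r
\]
wherever $u_t\ne0$. Where $u_t=0$, we have $\Gt[u_t]=0$. Therefore \eqref{eq:HS} yields
\[
\norm f_p^p-\norm{P_\infty f}_p^p\lesssim\norm f_p^{p-r}\norm K_p^r.
\]
Since $\norm{P_\infty f}_p^p\le\norm f_p^{p-r}\norm{P_\infty f}_p^r$, the assertion follows on dividing by $\norm f_p^{p-r}$.
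\end{proof}

\subsection{Square function $\widetilde H$}

The following example disproves the conjecture from \cite{gut}. It also shows that the first moment in \eqref{eq:K} is the highest one that works for all $p>1$.

\begin{ex}\label{ex:walk}
Let $E=\Z$ with the counting measure, and let $J(x,\{y\})=j(y-x)$, where
\[
j(k)=\frac c{|k|\log^2(1+|k|)}\quad(k\ne0),\qquad\sum_{k\ne0}j(k)=1.
\]
This L\'evy process is conservative and strongly stable. Take $f=\ind_{\{0\}}$. For $t\le\frac12$ and $x\ne0$ we have
\[
u_t(0)-u_t(x)\ge e^{-t}-(1-e^{-t})>\tfrac15.
\]
Hence $\Gt[u_t](0)\ge\frac1{25}$ and $\Gamma[u_t](x)\ge\frac1{50}j(x)$ for these $t$ and $x$.

With probability $\frac14e^{-1/2}j(x)$, the first jump of the process started at $x\ne0$ occurs before time $\frac14$ and leads to $0$, and there is no other jump before time $\frac12$. On this event $V_0\ge\frac1{100}$. Thus, for every $r>0$,
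\[
\big(\Ev_xV_0^{r/2}\big)^{1/r}\ge c_r\,j(x)^{1/r},\qquad x\ne0,
\]
and the right-hand side is not in $\ell^p(\Z)$ for any $p<r$. For $r=2$ we obtain $\norm{\widetilde H}_p=\infty$ for all $p<2$. The same holds for $H\ge\widetilde H/\sqrt2$, and for $G$, because $G(x)^2\ge j(x)/100$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
By \eqref{eq:K}, the lower estimates for $H$ and $\widetilde H$ follow from Theorem~\ref{thm:K}. Their upper estimates for $p\ge2$ follow from Theorem~\ref{thm:H}(a). Example~\ref{ex:walk} excludes the upper estimates for $G$, $H$ and $\widetilde H$ when $p<2$. Example~\ref{ex:four} excludes the lower estimates for $G$ and $\widetilde G$ when $p<2$.

The remaining entries are due to Gutowski. The upper estimate for $\widetilde G$ with $p\le2$ is \cite[Theorem~4.2]{gut}, and $\norm G_2=\norm{\widetilde G}_2$. For $p>2$ both upper estimates fail by \cite[Example~4.5]{gut}. The lower estimate for $\widetilde G$, and hence for $G$, with $p\ge2$ is \cite[Theorem~4.3]{gut}. Its proof needs only $P_\infty f=0$: by \eqref{eq:HS} and Stein's maximal inequality \cite{stein},
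\[
\norm f_p^p\lesssim\int_E\widetilde G^2\sup_{t>0}|u_t|^{p-2}\,dm\lesssim\norm{\widetilde G}_p^2\,\norm f_p^{p-2}.\qedhere
\]
\end{proof}

\end{document}
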